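# Taylor's conjecture and the continuum

Claude

*Autonomous unpublished manuscript*

Erdős and Hajnal [3] proved that the finite graphs which occur in every uncountably chromatic graph are the bipartite ones. Much less is known about the families of finite graphs which occur together. Call a graph $X$ *unbounded* if there are graphs of arbitrarily large chromatic number all of whose finite subgraphs occur in $X$. Taylor [13] asked for the least cardinal $\tau$ such that every graph of chromatic number at least $\tau$ is unbounded, and conjectured that $\tau=\aleph_1$; see also [4].

Komjáth and Shelah [7] studied graphs whose cardinality equals their chromatic number. They defined countably many classes $\mathcal K^{n,e}$ of finite graphs and proved that if $\lambda^{\aleph_0}=\lambda$, then every $\lambda^+$-chromatic graph on $\lambda^+$ contains one of these classes. The converse, that each class accounts for all finite subgraphs of such a graph, was obtained by forcing. In [8] they forced a counterexample to Taylor's conjecture, and also gave a model of GCH in which $\tau\le\aleph_2$. Lambie-Hanson [9] constructed in ZFC $\aleph_1$-chromatic graphs of size $2^{\aleph_1}$ whose finite subgraphs have arbitrarily slowly growing chromatic numbers, and asked whether size $\aleph_1$ is always possible. Halevi, Kaplan, and Shelah [6] proved that stable graphs of chromatic number above $\beth_2$ are unbounded. A stronger conjecture of [4], on shift graphs, had been refuted earlier in [5].

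Here we show that Taylor's conjecture is false in ZFC. In fact $\tau>2^{\aleph_0}$ (Theorem 1), and by the model of [8] this lower bound cannot be improved in ZFC.

We then strengthen the results of [7]. Their converse holds without forcing (Theorem 2), so the graphs covered by their main theorem are unbounded. Under the Proper Forcing Axiom that theorem extends to $\lambda=\aleph_0$ (Theorem 3), which answers Lambie-Hanson's question negatively. Under GCH its hypothesis $\lambda^{\aleph_0}=\lambda$ is necessary (Theorem 4). Together these results settle Taylor's problem for graphs of size and chromatic number $\kappa$, for every uncountable $\kappa<(2^{\aleph_0})^{+\omega}$. We do not decide whether $\tau=(2^{\aleph_0})^+$ is a theorem of ZFC.

**Notation.** We put $\mathfrak c=2^{\aleph_0}$. A graph is identified with its set of edges, but $|X|$ is the number of vertices of $X$. Subgraphs need not be induced. $Y\preceq X$ means that every finite subgraph of $Y$ is isomorphic to a subgraph of $X$. For subsets of a linear order, $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$; similarly for $A\le b$.

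**Definition** ([7]). Let $1\le n<\omega$, and let $e:\{1,\dots,2n\}\to\{0,1\}$ take each value $n$ times. Two sequences $A^0_1<\dots<A^0_n$ and $A^1_1<\dots<A^1_n$ of nonempty sets *interlace by $e$* if the $2n$ sets can be listed as $B_1<\dots<B_{2n}$, with $B_k$ taken from the sequence with upper index $e(k)$.

Points $a_1<\dots<a_n$ of an ordered set $A$ divide it into the *root* $\{a\in A:a<a_1\}$ and the *blocks* $\{a\in A:a_i\le a<a_{i+1}\}$, $1\le i\le n$. The last block has no upper restriction.

Consider finite structures $H=(V,<,U,E,h_1,\dots,h_n)$, where $<$ is a linear order, $U\subseteq V$, $E$ is a graph on $U$, and the functions $h_i:U\to V$ satisfy $h_1(u)<\dots<h_n(u)=u$. The *initial* structure has $n$ points, and only the last is in $U$. There are two operations.

- For $v\in V$, the structure $H+_vH$ consists of two copies of $H$ which share exactly the points below $v$. The rest of the first copy precedes the rest of the second.
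- For $u\in U$, divide $V$ by $h_1(u),\dots,h_n(u)$. The structure $H*_uH$ consists of two copies of $H$ which share exactly the root and whose blocks interlace by $e$, with one new edge joining the two copies of $u$.

$\mathcal K^{n,e}$ is the class generated from the initial structure by these operations and isomorphisms. By induction, every point of a member is of the form $h_i(u)$. A graph *contains* $\mathcal K^{n,e}$ if it contains the graph $(U,E)$ of every member.

The main theorem of [7], which we use only in the final Corollary, is the following.

**Theorem A** (Komjáth, Shelah). *If $\lambda$ is infinite, $\lambda^{\aleph_0}=\lambda$, and $|G|=\operatorname{Chr}(G)=\lambda^+$, then $G$ contains some $\mathcal K^{n,e}$.*

**Theorem 1.** *If $\aleph_1\le\kappa\le\mathfrak c$, there is a graph $X$ with $\operatorname{Chr}(X)=\kappa$ such that $\operatorname{Chr}(Y)\le\mathfrak c$ for every $Y\preceq X$. We can have $|X|=\kappa$ if $\kappa\ge\aleph_2$ or $\kappa=\mathfrak c$, and $|X|=\aleph_2$ otherwise.*

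As in [8] and [9], the graph is a union of bipartite layers whose tails omit longer and longer odd circuits. Lemma 1 concerns the Specker graphs of [3], and Lemma 2 is a variant of a lemma of [9]. The new points are the product in Lemma 3(a) and the compactness argument in Lemma 3(b). The latter also applies to the graphs of [9].

Split $\omega$ into consecutive intervals $J_0<J_1<\cdots$ with $|J_s|=(2s+1)^2+1$. For increasing $\omega$-sequences $x,y$ of ordinals, write $x\to_s y$ if for all $i,j\in J_s$
$$x(j)<y(i)\ \text{ when } j\le i+s,\qquad y(i)<x(j)\ \text{ when } j>i+s.$$

**Lemma 1.** *The graph obtained by symmetrizing $\to_s$ has no closed walk of odd length at most $2s+1$.*

**Proof.** Going back and forth along an edge, we may assume that the walk is $x_0,\dots,x_{2s+1}=x_0$. Reversing it if necessary, we may assume that $x_k\to_s x_{k+1}$ for at least $s+1$ values of $k$.

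Let $i_0=\min J_s+s(2s+1)$. Put $i_{k+1}=i_k-s$ if $x_k\to_s x_{k+1}$, and $i_{k+1}=i_k+s+1$ otherwise. All these indices are in $J_s$, and $x_k(i_k)<x_{k+1}(i_{k+1})$ for every $k$. Hence $x_0(i_0)<x_0(i_{2s+1})$. But $i_{2s+1}\le i_0-(s+1)s+s(s+1)=i_0$, a contradiction. ∎

Let $\theta$ be regular and uncountable. A set of increasing $\omega$-sequences from $\theta$ is *guessing* in $\theta$ if every club of $\theta$ includes the range of one of them. If a guessing set is split into fewer than $\theta$ parts, then one part is guessing, as we see by intersecting clubs. The set of all increasing sequences is guessing. Shelah's club guessing theorem [11] gives a guessing set of size $\theta$ for every regular $\theta\ge\aleph_2$.

**Lemma 2.** *If $A$ and $B$ are guessing in $\theta$ and $m<\omega$, there are $x\in A$ and $y\in B$ such that $x\to_s y$ for all $s\le m$.*

**Proof.** Put $N=\max J_m+1$. Call an increasing sequence of length $N$ *$A$-good* if it is an initial segment of a member of $A$. Call a shorter sequence $u$ *$A$-good* if $u^\frown\gamma$ is $A$-good for unboundedly many $\gamma<\theta$.

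There is a club $C$ such that, whenever $\gamma\in C$ and $u$ is a sequence of length less than $N$ below $\gamma$ which is not $A$-good, $u^\frown\gamma$ is not $A$-good either. Some member of $A$ has its range in $C$, so the empty sequence is $A$-good. Likewise it is $B$-good.

We can therefore choose $x(0),\dots,x(N-1)$ and $y(0),\dots,y(N-1)$ one at a time, each above all earlier choices, keeping the first sequence $A$-good and the second $B$-good. Any interlacing of the two sequences can be obtained in this way. Treat $J_0,\dots,J_m$ successively, using on $J_s$ the interlacing prescribed by $\to_s$. ∎

Let $T=\bigcup_{m<\omega}T_m$ be a graph, and let $A$ be a set of increasing $\omega$-sequences of ordinals. Define a graph $T[A]$ on $V(T)\times A$ by joining $(t,x)$ and $(t',y)$ whenever, for some $m$,
$$\{t,t'\}\in T_m\quad\text{and}\quad x\to_s y\ \text{ for all } s\le m.$$
Label each edge with one such $m$. The first projection shows that $\operatorname{Chr}(T[A])\le\operatorname{Chr}(T)$.

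**Lemma 3.** (a) *If $\operatorname{Chr}(T)>\lambda$ and $A$ includes a guessing set in some $\theta>\lambda$, then $\operatorname{Chr}(T[A])>\lambda$.*

(b) *If $Y\preceq T[A]$, then $Y=\bigcup_{m\le\omega}Y_m$, where $Y_\omega$ is bipartite and, for $m<\omega$, every finite subgraph of $Y_m$ has a homomorphism into $T_m$.*

**Proof.** (a) Color $T[A]$ with $\lambda$ colors. For each $t$, choose a color $c(t)$ such that the set of $x$ for which $(t,x)$ has color $c(t)$ includes a guessing set in $\theta$. There is an edge $\{t,t'\}$, in $T_m$ say, with $c(t)=c(t')$. Lemma 2 now gives a monochromatic edge of $T[A]$.

(b) For each finite $F\subseteq V(Y)$, fix an embedding of $Y|F$ into $T[A]$. It gives a labelling $d_F$ of the edges of $Y|F$. Take an ultrafilter on the finite subsets of $V(Y)$ which contains $\{F:y\in F\}$ for every vertex $y$.

For $m<\omega$, put an edge $f$ into $Y_m$ if $d_F(f)=m$ for almost all $F$. Finitely many edges of $Y_m$ all have label $m$ under a single embedding, and the first projection gives the required homomorphism.

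Let $Y_\omega$ consist of the remaining edges. If $f\in Y_\omega$ and $s<\omega$, then $d_F(f)\ge s$ for almost all $F$. So a circuit of length $2s+1$ in $Y_\omega$ would have all its labels at least $s$ under a single embedding. Its second projection would contradict Lemma 1. ∎

**Proof of Theorem 1.** Let $T$ be the complete graph on $\kappa$ elements of ${}^\omega2$. Let $T_m$ consist of the pairs which first differ at $m$. Each $T_m$ is bipartite.

If $\kappa\ge\aleph_2$, let $A$ be the union of guessing sets of size $\theta$, one for each regular $\theta$ with $\aleph_2\le\theta\le\kappa$. If $\kappa=\aleph_1=\mathfrak c$, let $A$ consist of all increasing $\omega$-sequences from $\omega_1$. In the remaining case, take a guessing set in $\omega_2$ of size $\aleph_2$.

Then $X=T[A]$ has the required size, and $\operatorname{Chr}(X)=\kappa$ by Lemma 3(a). By Lemma 3(b), every $Y\preceq X$ is a union of countably many bipartite graphs. The product of their 2-colorings shows that $\operatorname{Chr}(Y)\le\mathfrak c$. ∎

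Given a strictly increasing $f:\omega\to\omega$, we may instead put the pairs which first differ at $m$ into $T_{f(m)}$. Then every subgraph of $X$ on at most $f(m)$ vertices is $2^{m+1}$-colorable. Indeed, by Lemma 1, its vertices $(t,x)$ with a fixed value of $t|m$ span a bipartite graph. So the slow growth obtained in [9] is possible with all the sizes and chromatic numbers of Theorem 1.

**Theorem 2.** *For every $n$, $e$, and infinite cardinal $\mu$, there is a graph $Y$ with $|Y|\le2^\mu$ and $\operatorname{Chr}(Y)>\mu$ such that every finite subgraph of $Y$ is a subgraph of a member of $\mathcal K^{n,e}$.*

In particular, the conclusion of Theorem 3 of [7] follows from GCH alone, and holds at successors of singular cardinals as well.

The graph will be that of a saturated structure. For each color, the determinacy of a finite game will allow us either to keep that color away from a certain vertex or to give the vertex a neighbor of that color. We regard the functions $h_i$ as binary relations.

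**Lemma 4.** *There are a countable structure $M_0$, which is the union of a chain of members of $\mathcal K^{n,e}$, and points $a_1<\dots<a_n$ of $M_0$ with $a_n\in U$, having the following property. Suppose that $A\subseteq M_0$ is finite, contains the $a_i$, and its increasing enumeration satisfies a formula $\varphi$. Then there are increasing maps $f_0,f_1:A\to M_0$ such that both images satisfy $\varphi$, the maps agree on the root, the images of the blocks interlace by $e$, and $f_0(a_n)$ is joined to $f_1(a_n)$.*

**Proof.** We use Robinson's finite forcing [1]. Conditions are the members of $\mathcal K^{n,e}$ whose universe is a subset of $\omega$, ordered by extension of structures. For sentences with parameters in a condition $H$, define forcing as follows:

- $H$ forces an atomic sentence if that sentence is true in $H$;
- $H$ forces a disjunction if it forces one of the disjuncts;
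- $H$ forces $\exists v\,\psi(v)$ if it forces $\psi(b)$ for some $b\in H$;
- $H$ forces $\neg\psi$ if no extension of $H$ forces $\psi$.

Forcing is inherited by extensions and is invariant under isomorphisms of conditions.

Build a chain $H_0\subseteq H_1\subseteq\cdots$, where $H_0$ is the initial structure on $a_1<\dots<a_n$. Use the even steps to ensure that every sentence with parameters in the union $M_0$ is decided. For odd $k$, let $H_{k+1}=H_k*_{a_n}H_k$, with $H_k$ as the first copy. By induction on sentences, a sentence holds in $M_0$ exactly when some $H_k$ forces it.

Given $A$ and $\varphi$, take an odd $k$ such that $A\subseteq H_k$ and $H_k$ forces $\varphi(A)$. The second copy of $H_k$ forces $\varphi$ of the second copy of $A$, and $H_{k+1}$ extends both copies. The two natural embeddings are as required. ∎

Let $M$ be a $\mu^+$-saturated elementary extension of $M_0$ of size at most $2^\mu$, and let $Y=(U^M,E^M)$. Every finite substructure of $M$ embeds in a member of $\mathcal K^{n,e}$. It remains to show that $\operatorname{Chr}(Y)>\mu$.

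A set is *small* if it has size at most $\mu$. A *type* will be a complete type, in a small set of variables, over a small subset of $M$. Every type is realized in $M$. We shall use the following standard fact.

$(*)$ Let $p$ be a type in variables $W$ over $S$, and let $q$ be a type in $W'\subseteq W$ over $S'\supseteq S$. If $p$ and $q$ agree on $W'$ over $S$, then $p\cup q$ extends to a type in $W$ over $S'$.

Fix variables $v_1,\dots,v_n$. A *frame* is a type $p$ over a set $S$, in variables $W$ including the $v_i$, which says that $S<v_1$ and that $(v_1,\dots,v_n)$ has the type of $(a_1,\dots,a_n)$. A frame orders its variables, possibly making some of them equal. Thus the $v_i$ divide $W$ into a root and $n$ blocks.

**Lemma 5.** *Every frame has realizations $f_0,f_1:W\to M$ such that the images of the blocks interlace by $e$ and $f_0(v_n)$ is joined to $f_1(v_n)$.*

**Proof.** Replace the elements of $S$ by new variables. These belong to the root of the resulting type $p^*$. Every finite part of $p^*$ can be satisfied in $M_0$ with $v_i=a_i$. By Lemma 4 and saturation, $p^*$ has two realizations as required which agree on the root. They send the new variables to the same copy $S^*$ of $S$. By saturation, the elementary map $S^*\to S$ extends to the ranges of both realizations. ∎

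**Proof of Theorem 2.** Suppose that $c:M\to\mu$ is a good coloring on $Y$. We first construct an increasing sequence of frames $p_\nu$, over $S_\nu$ and in variables $W_\nu$, for $\nu\le\mu$. Start with the type of $(a_1,\dots,a_n)$, and take unions at limits.

Given $p_\nu$, temporarily add variables $m_1,\dots,m_n$, with $m_i$ a largest element of the $i$-th block. This is possible by compactness. Apply Lemma 5 to the enlarged frame, and list the points $f_0(m_i),f_1(m_i)$ as $d_1<\dots<d_{2n}$. Thus $d_k$ comes from $f_{e(k)}$. Let $q_0$ be the type of
$$(d_1,\dots,d_{2n},f_1(v_n))$$
over $R_0=S_\nu$, in new variables $u^\nu_1,\dots,u^\nu_{2n},z^\nu$. Let $\ell$ be the largest index with $e(\ell)=1$. Then $q_0$ says that $z^\nu\le u^\nu_\ell$.

The game $\Gamma_\nu$ has two players, 0 and 1, and $2n$ rounds. In round $k$, player $e(k)$ chooses a type $q_k\supseteq q_{k-1}$, in the same variables and over a small set $R_k\supseteq R_{k-1}$, which says that
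$$R_k\le u^\nu_k .$$
In round $\ell$ the type must also say that $z^\nu=b$ for some $b\in R_\ell$. Player 1 wins if $c(b)=\nu$, and player 0 wins otherwise.

In every round other than $\ell$ it is legal to *pass*, that is, to repeat the preceding type. In round $\ell$ one can realize the preceding type and add the value of $z^\nu$ to the parameters. The game is finite, so some player $\varepsilon=\varepsilon_\nu$ has a winning strategy. Fix one, and call the variables $u^\nu_k$ with $e(k)=\varepsilon$ *active*.

Let $p'$ be the type over $S_\nu$ obtained by interpreting $W_\nu$ by $f_{1-\varepsilon}$, and the variables of $\Gamma_\nu$ by $d_1,\dots,d_{2n},f_1(v_n)$. It is a frame extending $p_\nu$, with the following properties.

(1) If $\varepsilon=0$, then $p'$ says that $z^\nu=v_n$. If $\varepsilon=1$, it says that $z^\nu$ is joined to $v_n$.

(2) The new active variables in a given block, if there are any, correspond to a maximal run $k,\dots,k'$ of consecutive rounds of player $\varepsilon$. Here $k>1$, and $u^\nu_{k-1}$ lies in that block and is at least as large as every member of $W_\nu$ in it.

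The new active variables in the root correspond to the rounds $1,\dots,j$ preceding the first round of the opponent, where possibly $j=0$. Play these rounds now, according to the strategy. Put $S_{\nu+1}=R_j$, and use $(*)$ to extend $p'\cup q_j$ to $p_{\nu+1}$. This is a frame, since for $j>0$ we have $R_j\le u^\nu_j<v_1$.

Having obtained $p_\mu$, we continue all the games simultaneously. Let $L$ consist of $v_n$ and all active variables outside the root. By (2), the active variables $u^\nu_k$ in each block are ordered lexicographically by $(\nu,k)$, and $v_n$ precedes those in the last block. So $p_\mu$ well-orders $L$.

We go through $L$ in increasing order, enlarging a type $r$ in the variables $W_\mu$ over a small set $R$. Start with $r=p_\mu$ and $R=S_\mu$, and take unions at limits. The type $r$ will extend every position played so far, and we maintain the following.

(3) Immediately after the step for $w\in L$, the type $r$ says that $R\le w$.

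At the step for $v_n$, realize $r$ and let $x$ be the value of $v_n$. Add $x$ to $R$, and replace $r$ by the type of this realization over the new set.

At the step for $u^\nu_k$, we first make sure that the position of $\Gamma_\nu$ after round $k-1$ is the restriction of $r$ to the variables of $\Gamma_\nu$. If round $k-1$ belongs to player $\varepsilon_\nu$, this is already so, because $u^\nu_{k-1}$ is the immediate predecessor of $u^\nu_k$ in $L$. Otherwise, let the opponent pass in his unplayed rounds before $k-1$ and play this restriction in round $k-1$.

These moves are legal. By (2), all earlier members of $L$ are at most $u^\nu_{k-1}$. Together with (3) and $S_\mu<v_1$, this gives $R\le u^\nu_{k-1}$. If $\ell$ is among these rounds, then $\varepsilon_\nu=0$ and $\ell=k-1$. In that case $z^\nu=v_n\le u^\nu_\ell<u^\nu_k$, so the step for $v_n$ has already been taken, and $r$ says that $z^\nu=x$.

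Now let the winning strategy choose $q_k$ over $R_k$. Replace $R$ by $R_k$, and use $(*)$ to extend $r$ so that it includes $q_k$. This preserves (3).

When all steps have been taken, put $\nu=c(x)$.

Suppose that $\varepsilon_\nu=1$. All rounds of player 1 have been played according to his winning strategy, and player 0 can finish by passing. Hence $r$ says that $z^\nu=b$ for some $b$ with $c(b)=\nu$. By (1), $b$ is joined to $x$, a contradiction.

Suppose that $\varepsilon_\nu=0$. If $\ell<2n$, the play of $\Gamma_\nu$ is complete, and its outcome is $b=x$. If $\ell=2n$, all active variables of $\Gamma_\nu$ precede $v_n$. Player 1 can then finish by passing and, in the last round, playing the restriction of $r$ as it stood just after the step for $v_n$. This is legal by (3), and again $b=x$. Since $c(x)=\nu$, player 1 has won against the winning strategy of player 0, a contradiction. ∎

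**Theorem 3.** *Assume PFA. If $|G|=\operatorname{Chr}(G)=\aleph_1$, then $G$ contains some $\mathcal K^{n,e}$.*

Only PFA for posets of size $\aleph_1$ is used, and this is consistent relative to ZFC [12]. Lemma 6 below reorganizes the amalgamation argument of [7]. In Lemma 7, a generic club takes the place of the hypothesis $\lambda^{\aleph_0}=\lambda$. Lambie-Hanson and Uhrik [10] used a fragment of PFA for a related purpose, to refute their principle of disjoint type guessing.

Let $G$ be a graph on $\omega_1$. An *$n$-marked vertex* is a tuple $t=(\alpha_1,\dots,\alpha_n;x)$ with $\alpha_1<\dots<\alpha_n\le x<\omega_1$. The $\alpha_i$ are its *marks* and $x$ is its *vertex*. A *support* of $t$ is a finite subset of $\omega_1$ containing its entries; the marks divide it into a root and blocks. Two marked vertices with given supports are *$e$-joined* if their vertices are joined in $G$, their supports have the same root, and their blocks interlace by $e$.

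A set $P$ of $n$-marked vertices is *$e$-null* if there are a club $C$, supports $F(t)$, and a coloring $c:P\to\omega$ such that no two members of $P$ with the same color and with all marks in $C$ are $e$-joined. A countable union of $e$-null sets is $e$-null.

**Lemma 6.** *If the set of all $n$-marked vertices is not $e$-null, then $G$ contains $\mathcal K^{n,e}$.*

**Proof.** A *copy of $H$ in $P$* consists of an increasing map $g:V\to\omega_1$ and ordinals $x_u$ ($u\in U$) such that:

- $g(u)\le x_u$, and $x_u<g(v)$ whenever $u<v$;
- $t_u=(g(h_1(u)),\dots,g(h_n(u));x_u)\in P$;
- $\{x_u,x_{u'}\}\in G$ whenever $\{u,u'\}\in E$.

The $x_u$ are distinct, so a copy gives a subgraph of $G$ isomorphic to $(U,E)$. We show by induction on $H\in\mathcal K^{n,e}$ that there is a copy of $H$ in every non-null set. This is clear for the initial structure.

Assume it for $H$, and let $P$ be non-null. For $u\in U$, let $P_u$ be the set of those $t\in P$ which are $t_u$ in some copy of $H$ in $P$. There is no copy of $H$ in $P\setminus P_u$. Thus $P\setminus P_u$ is null and $P_u$ is not.

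For each $t\in P_u$, fix such a copy, and let $F(t)$ be the set of ordinals used in it. Color $t$ by recording which of the equalities $g(u')=x_{u'}$ hold. Two members of $P_u$ with the same color are $e$-joined. Their copies agree below $h_1(u)$, and together they form a copy of $H*_uH$ in $P$.

Next let $v\in V$. Call the restriction of a copy to the points below $v$ its *stem*. If some stem occurs in copies in $P$ with unboundedly many values of $g(v)$, then two of these copies form a copy of $H+_vH$.

Otherwise each stem gives a bound for $g(v)$. Let $C$ be the club of ordinals $\gamma$ such that the bound is below $\gamma$ for every stem below $\gamma$. Then $g(v)\notin C$ for every copy in $P$. Write $v=h_i(u)$. No member of $P_u$ has all its marks in $C$, so $P_u$ is null, a contradiction. ∎

**Lemma 7.** *Assume PFA. If the set of all $n$-marked vertices is $e$-null for every $n$ and $e$, then $\operatorname{Chr}(G)\le\aleph_0$.*

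**Proof.** Fix witnesses $C^e,F^e,c^e$; note that $e$ determines $n$. Choose a club $C\subseteq\bigcap_eC^e$ of nonzero ordinals such that $F^e(t)\subseteq\gamma$ whenever $\gamma\in C$ and the vertex of $t$ is below $\gamma$.

We use a version of Baumgartner's forcing for adding a club [2]. A condition is a finite set of pairwise disjoint intervals $[\alpha,\beta]\subseteq\omega_1$, with left endpoints in $C\cup\{0\}$, one of which begins at 0. A condition $q$ extends $p$ if each interval of $p$ is an initial segment of an interval of $q$.

This poset is proper. Let $N$ be a countable elementary submodel containing $C$ and $p$, and let $\delta=N\cap\omega_1$. Then $\delta\in C$. If $q$ extends $p\cup\{[\delta,\delta]\}$, the part of $q$ below $\delta$ belongs to $N$, and every extension of that part in $N$ is compatible with $q$.

Given $x<\omega_1$ and a condition $p$, let $0=\alpha_0<\dots<\alpha_k$ be the left endpoints in $p$ which are at most $x$. Put $t_j=(\alpha_j,\dots,\alpha_k;x)$ for $1\le j\le k$, and
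$$F=\{x,\alpha_0,\dots,\alpha_k\}\cup\bigcup_{j,e}F^e(t_j),$$
where for each $j$ we take the finitely many $e$ of the appropriate length. Let $D_x$ consist of the conditions which have a left endpoint above $x$ and whose first $k+1$ intervals cover $F$.

The set $D_x$ is dense. First add a left endpoint above $x$, if necessary. By the choice of $C$, the set $F$ lies below the least such endpoint. We can therefore cover $F$ by lengthening the first $k+1$ intervals, and this does not change $F$.

Take a filter meeting every $D_x$. For each left endpoint $\alpha$ occurring in it, let $I_\alpha$ be the union of the intervals in the filter which begin at $\alpha$. The $I_\alpha$ are pairwise disjoint countable intervals. For each $x$, a condition in the filter and in $D_x$ provides $k$, the $\alpha_i$, the $t_j$, and a set $F\subseteq I_{\alpha_0}\cup\dots\cup I_{\alpha_k}$.

Fix distinct $r_\alpha\in{}^\omega2$ and injections $b_\alpha:(\sup I_\alpha)+1\to\omega$. Color $x$ by the following finite data:

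(i) the numbers $k$ and $|F|$, and the positions in the increasing enumeration of $F$ of $x$, of each $\alpha_i$, and of the elements of each $F^e(t_j)$;

(ii) the numbers $c^e(t_j)$;

(iii) the sequence $r_{\alpha_0}|m,\dots,r_{\alpha_k}|m$, for the least $m$ which makes its terms distinct;

(iv) for each $i\le k$, the set $b_{\alpha_i}[F\cap(I_{\alpha_0}\cup\dots\cup I_{\alpha_i})]$.

Suppose that $x$ and $x'$ are joined and have the same color. Use primes for the objects belonging to $x'$. By (iii), $\alpha_i=\alpha'_{i'}$ implies $i=i'$. Let $i$ be the largest index with $\alpha_i=\alpha'_i$. By (iv), the parts of $F$ and $F'$ up to and including $I_{\alpha_i}$ coincide. If $i=k$, then $F=F'$, and (i) gives $x=x'$, which is impossible.

So put $j=i+1\le k$. Then $F\cap\alpha_j=F'\cap\alpha'_j$. The intervals $I_{\alpha_j},\dots,I_{\alpha_k}$ and $I_{\alpha'_j},\dots,I_{\alpha'_k}$ are all distinct, so they interlace by some $e$. By (i), the supports $F^e(t_j)$ and $F^e(t'_j)$ have the same root, and their blocks lie in these intervals. Thus $t_j$ and $t'_j$ are $e$-joined. Their marks are in $C$, and they have the same color under $c^e$ by (ii). This is a contradiction. ∎

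Lemmas 6 and 7 prove Theorem 3. ∎

By Theorem 2 and the de Bruijn–Erdős compactness theorem, each $\mathcal K^{n,e}$ has members of arbitrarily large finite chromatic number. As there are only countably many classes, there is one function $f$ such that each class, for all large $k$, has a member of chromatic number at least $k$ on fewer than $f(k)$ vertices. Under PFA, every $\aleph_1$-chromatic graph of size $\aleph_1$ therefore has such a subgraph for all large $k$. This answers the first of the two questions closing [9].

**Theorem 4.** *If $\lambda>\aleph_0$ is a strong limit cardinal of cofinality $\omega$ and $2^\lambda=\lambda^+$, there is a graph $X$ with $|X|=\operatorname{Chr}(X)=\lambda^+$ which contains no $\mathcal K^{n,e}$.*

**Proof.** The *shift graph* on a linear order has the pairs $a<b$ as vertices, with $(a,b)$ joined to $(b,b')$. Write $\lambda=\sup_m\lambda_m$, with the $\lambda_m$ infinite and below $\lambda$. Let $S_m$ be the shift graph on $(2^{\lambda_m})^+$. The Erdős–Rado theorem gives $\operatorname{Chr}(S_m)>\lambda_m$.

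On $\prod_mV(S_m)$, let $T_m$ consist of the pairs whose $m$-th coordinates are joined in $S_m$, and put $T=\bigcup_mT_m$. Given independent sets $Z_\xi$ ($\xi<\lambda$) of $T$, their $m$-th projections are independent in $S_m$. Choose $t(m)$ outside the projections of those $Z_\xi$ with $\xi<\lambda_m$. Then $t$ belongs to no $Z_\xi$, so $\operatorname{Chr}(T)>\lambda$.

Let $A$ be a guessing set in $\lambda^+$ of size $\lambda^+$, and let $X=T[A]$. By Lemma 3(a), $|X|=\operatorname{Chr}(X)=\lambda^+$.

Suppose that $X$ contains some $\mathcal K^{n,e}$. Theorem 2 gives $Y\preceq X$ with $|Y|\le2^{\mathfrak c}$ and $\operatorname{Chr}(Y)>\mathfrak c$. Decompose $Y$ as in Lemma 3(b). By compactness, each $Y_m$ with $m<\omega$ has a homomorphism into the shift graph on a linear order of size at most $2^{\mathfrak c}$.

Such a shift graph is $\mathfrak c$-colorable. Identify the points of the order with distinct functions $\mathfrak c\to2$, and color $(a,b)$ by $(\xi,a(\xi))$, where $\xi$ is the first difference of $a$ and $b$. Hence $\operatorname{Chr}(Y)\le\mathfrak c^{\aleph_0}=\mathfrak c$, a contradiction. ∎

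**Corollary.** (a) *If $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda$, every graph $X$ with $|X|=\operatorname{Chr}(X)=\lambda^+$ is unbounded.*

(b) *The statement "every graph $X$ with $|X|=\operatorname{Chr}(X)=\kappa$ is unbounded" is true for $\mathfrak c<\kappa<\mathfrak c^{+\omega}$ and false for $\aleph_2\le\kappa\le\mathfrak c$. For $\kappa=\aleph_1$ it is independent of ZFC.*

(c) *Assume GCH, and let $\lambda$ be infinite. Every $\lambda^+$-chromatic graph on $\lambda^+$ contains some $\mathcal K^{n,e}$ if and only if $\operatorname{cf}(\lambda)>\omega$.*

**Proof.** By Theorem 2, a graph containing some $\mathcal K^{n,e}$ is unbounded. So (a) follows from Theorem A.

In (b), each $\kappa$ with $\mathfrak c<\kappa<\mathfrak c^{+\omega}$ is of the form $\lambda^+$ with $\lambda^{\aleph_0}=\lambda$, by Hausdorff's formula. The second assertion is Theorem 1. For $\kappa=\aleph_1$, the statement fails under CH by Theorem 1 and holds in the models of Theorem 3.

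For (c), use Theorem A if $\operatorname{cf}(\lambda)>\omega$, Theorems 1 and 2 if $\lambda=\aleph_0$, and Theorem 4 otherwise. ∎
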